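# Exact Localized Eigenstates in Clean Chains with Long-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of short rings suggests that strong Coulomb repulsion localizes hard-core bosons without disorder. We prove that localized eigenstates persist at fixed coupling as the length $L\to\infty$, for interactions $V/r^\beta$ with $0<\beta\le1$. For every $V>0$, a product state made of macroscopic domains stays frozen for longer than any exponential in $L$. After a generic translation-invariant change of the pair potential, of size only $e^{-L}$, each such state yields an exact eigenstate with frozen density correlations and at most logarithmic entanglement. Strong eigenstate thermalization then fails at extensive distance from both spectral edges. At large $V$, periodic stripes give eigenstates concentrated on one symmetrized basis vector, whose fidelity stays near one forever. With the potential unchanged, eigenstate thermalization fails for almost every $\beta<1$ and, in a weaker sense, for $\beta=1$ and almost every $V$. These states are rare: the fidelity plateau of a random symmetrized product state vanishes as $L\to\infty$.

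## Introduction

The eigenstate thermalization hypothesis (ETH) states that few-body expectation values in eigenstates are smooth functions of energy [1]. Many-body localization (MBL) is the best-known exception, and rigorous work on it in chains relies on quenched disorder [2]. In translation-invariant systems, particles can generate an effective disorder themselves. This is known to slow the dynamics drastically [3,4], but slow dynamics alone says little about eigenstates.

Long-range interactions are a natural source of this effect. Li, Deng and Santos found Hilbert space shattering in dipolar chains [5]. For Coulomb chains, Z.-H. Li found relaxation times exponential in $L$ and attributed them to large immobile clusters [6]. Cheng [7] diagonalized Coulomb rings with $L\le26$ and reported ETH breakdown, Fock-space localization and a fidelity plateau at large $V$. That work also estimated the entanglement of the localized states to grow at least as $\ln L$. These conclusions rest on finite-size numerics.

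In long-range spin chains, domain-wall confinement [8], deviations from strong ETH [9], scars [10] and obstructions to thermalization in ferromagnets [11] have also been studied. The closest rigorous result is due to Yin, Nandkishore and Lucas [12]. They proved eigenstate localization for perturbed error-correcting codes in weak random fields. Their models have extensive energy barriers and cannot be embedded in finite dimension, and they suggested low-dimensional long-range systems as a next target.

The present work proves ETH breakdown, Fock-space localization, a permanent fidelity plateau and the $\ln L$ entanglement law for a family of states of the chain in Ref. [7]. The coupling $V$ stays fixed as $L\to\infty$, and no spatial symmetry is broken. The barrier that protects these states is only logarithmically high for $\beta=1$, but its width is proportional to $L$. We do not prove MBL for typical eigenstates.

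## Model and method

Consider $L/2$ hard-core bosons on a ring of even length $L$, with

$$H=T+V\sum_{i<j}d_{j-i}^{-\beta}\,n_in_j,\qquad T=-\sum_i(b_i^\dagger b_{i+1}+\mathrm{H.c.}).$$

Here $d_r=\min(r,L-r)$, $V>0$ and $0<\beta\le1$. For a configuration $x$, let $Y_r(x)$ count the sites $i$ with $x_i\ne x_{i+r}$. Thus $Y_r=L-2\sum_in_in_{i+r}$, and $W=Y_1$ is the number of domain walls. Dropping a constant,

$$H=T-VQ,\qquad Q=\frac14\sum_{r=1}^{L-1}d_r^{-\beta}Y_r .\tag{1}$$

Each wall allows one hop, so $|\langle T\rangle|\le\langle W\rangle\le L$ in every state. We also consider

$$H_u=H+\sum_{r=1}^{L/2}u_rY_r,\qquad |u_r|\le e^{-L}.\tag{2}$$

This is again a clean chain with pair interactions, invariant under translations, reflection and particle-hole exchange. The *symmetric sector* consists of the vectors fixed by all these operations. It is the sector $k=0$, $p=z=1$ of Ref. [7]. Its basis vectors $|s_\sigma\rangle$ are the normalized uniform sums over the symmetry orbits of configurations $\sigma$.

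Fix $a>0$. A *pattern* is a half-filled configuration $\sigma$ whose domains all have length at least $\ell=aL$. It has $2K\le1/a$ walls and classical energy $E_\sigma=-VQ(\sigma)$. Constants $c,C>0$ may depend on $a,\beta,V$, but not on $L$ or $\sigma$. Throughout, $L$ is sufficiently large, and

$$g(M)=\sum_{1\le r\le M}r^{-\beta}.$$

The divergence of $g$ is the reason for requiring $\beta\le1$.

To locate patterns in the spectrum, take a *profile* $f:\mathbb R/\mathbb Z\to\{\pm1\}$ with mean zero and finitely many jumps. Let $y_f(\tau)$ be the measure of $\{s:f(s)\ne f(s+\tau)\}$. A pattern whose walls lie within $O(1)$ sites of those of $f$ has $Y_r=Ly_f(r/L)+O(1)$. Since $\tau^{-\beta}y_f$ has bounded variation,

$$E_\sigma=-VL^{2-\beta}q(f)+O(g(L)),\qquad q(f)=\frac12\int_0^{1/2}\tau^{-\beta}y_f(\tau)\,d\tau .\tag{3}$$

Stripes with $K$ equal periods have $y_f=2\,\mathrm{dist}(K\tau,\mathbb Z)$. Denote their value of $q$ by $q_K$, and put $q_\infty=\lim_Kq_K$. For $\beta=1$ one finds $q_1=1/2$, $q_2=\ln2$ and $q_\infty=\infty$. For $\beta<1$, $q_\infty=\frac14\int_0^{1/2}\tau^{-\beta}d\tau$ is the infinite-temperature value, and

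$$q_\infty-q(f)=\frac14\sum_{k\ne0}\gamma_{|k|}|\hat f_k|^2,\qquad \gamma_k=\int_0^{1/2}\tau^{-\beta}\cos(2\pi k\tau)\,d\tau>0 .\tag{4}$$

Positivity follows by integrating by parts. Using the single-domain and Néel configurations as trial states, every $q\in(q_1,q_\infty)$ corresponds to an energy at distance of order at least $L^{2-\beta}$ from both spectral edges.

The method has two steps. We first construct approximate eigenstates with errors far below $2^{-L}$. We then transfer their expectation values to exact eigenstates.

## Confinement of the walls

Let $m(x)$ be the least number of hops from $\sigma$ to $x$. The *well* of $\sigma$ is the set

$$m(x)\le R,\qquad R=\lfloor 4^{-1/\beta}\ell/2\rfloor\le\ell/8 .$$

Its configurations differ from $\sigma$ only within $R$ sites of a wall.

Near a wall of type $\cdots1100\cdots$, extend the local configuration to a sequence $\tilde x$ on $\mathbb Z$, with particles to the left and holes to the right. An *inversion* is a pair $i<j$ with $\tilde x_i=0$ and $\tilde x_j=1$, and its length is $j-i$. The other walls are treated by reflection. Inversions are the boxes of the Young diagram commonly used to label melted walls [13], and their lengths are the hook lengths.

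Each hop changes the number of inversions by one. If there is any inversion, there is one of length $1$, which a hop removes. Hence $m(x)$ is the total number of inversions. Define

$$\Lambda(x)=\sum_{\text{inversions}}(j-i)^{-\beta},\qquad \Delta(x)=Q(x)-Q(\sigma).$$

**Lemma 1.** *In the well:*

1. $g(m)\le\Lambda\le m$.
2. $\Lambda/2\le\Delta\le3\Lambda/2$.
3. $W\le2K+2\Lambda$, *and* $W>2K$ *unless* $x=\sigma$.
4. *For every* $\epsilon>0$ *there is* $C_\epsilon$ *with* $W\le\epsilon\Lambda+C_\epsilon$.

*Proof.* (1) A site strictly inside an inversion forms a shorter inversion with one of its ends. So the $n$th shortest inversion has length at most $n$. All lengths are at least $1$.

(2) Build $x$ from $\sigma$ by $m$ hops, each adding an inversion. Put $w_p=p^{-\beta}-(p+1)^{-\beta}$. A particle hopping from $i$ to $i+1$ changes $Q$ by

$$\sum_{p=1}^{L/2-1}(x_{i-p}-x_{i+1+p})\,w_p .\tag{5}$$

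The hop creates one inversion of length $1$ and lengthens the other inversions of the moving particle and hole. Since $\sum_pw_p=1$, it changes $\Lambda$ by

$$1-\sum_{p\ge1}(1-\tilde x_{i-p}+\tilde x_{i+1+p})\,w_p=\sum_{p\ge1}(\tilde x_{i-p}-\tilde x_{i+1+p})\,w_p .$$

The two sums agree for $p\le\ell/2$, and each tail is at most $(\ell/2)^{-\beta}$ in absolute value. All inversions have length at most $R$, so $m\le R^\beta\Lambda$. Therefore

$$|\Delta-\Lambda|\le2m(\ell/2)^{-\beta}\le2(2R/\ell)^\beta\Lambda\le\Lambda/2 .$$

(3) At one wall, let $N_r$ count the inversions of length $r$. The sequence $\tilde x$ has $1+2N_1$ walls. Sum this over the $2K$ walls of $\sigma$.

(4) For $\tilde x$, exactly $r+2N_r$ pairs at distance $r$ have unequal entries. If $\tilde x_i\ne\tilde x_{i+1}$, then $\tilde x_{i+r+1}$ differs from one of the two. Hence

$$1+2N_1\le(r+2N_r)+(r+1+2N_{r+1}),$$

that is, $N_1-r\le N_r+N_{r+1}$. Multiply by $(r+1)^{-\beta}$ and sum over $r\le n$. Summing the resulting bound on $N_1$ over the walls gives

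$$W\le2K(1+2n)+\frac{4\Lambda}{g(n+1)-1}.$$

Now choose $n$ large. ∎

Let $P$ project onto the well, and let $h=P(H_u-E_\sigma)P$ act on the range of $P$. Here $u$ is arbitrary in (2), and may be zero. Thus $h$ equals $PTP-V\Delta$ plus a diagonal term of norm at most $L^2e^{-L}$. Call a normalized eigenvector of $h$ *$M$-shallow* if its eigenvalue $e$ satisfies $e\ge-Vg(M)/4$. The next lemma is an estimate of Agmon type [14].

**Lemma 2.** *For every $\kappa>0$ there are $M_\kappa$ and $C_\kappa$ such that, for $M_\kappa\le M\le R$, every $M$-shallow $\varphi$ obeys*

$$\sum_xe^{2\kappa(m(x)-M)_+}|\varphi(x)|^2\le C_\kappa M .$$

*Proof.* Put $\omega=\kappa(m-M)_+$ and $\chi=e^\omega\varphi$. A hop changes $\omega$ by at most $\kappa$. The identity $\langle\chi|e^\omega(h-e)e^{-\omega}|\chi\rangle=0$ therefore gives

$$\sum_x\big[V\Delta(x)+e-1-e^\kappa W(x)\big]\,|\chi(x)|^2\le0 .$$

For $m>M$, Lemma 1 gives $V\Delta+e\ge V\Lambda/4$ and $\Lambda\ge g(M)$. By part 4 with $\epsilon=Ve^{-\kappa}/8$, the bracket is at least $1$ once $M_\kappa$ is large. For $m\le M$ we have $\chi=\varphi$ and $W\le2K+2M$, so the bracket is at least $-C_\kappa M$. Comparing the two regions proves the claim. ∎

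Let $M_1$ be the threshold for $\kappa=1$, and let $\varphi$ be $M$-shallow with $M_1\le M\le R/2$. Lemma 2 gives $\langle m\rangle_\varphi\le CM$. A hop changes $Y_r$ by at most $4$, so

$$|\langle Y_r\rangle_\varphi-Y_r(\sigma)|\le CM\quad\text{for all }r.\tag{6}$$

Only configurations with $m=R$ couple to the outside of the well. Applying Lemma 2 with threshold $R/2$ bounds $\|(1-P)T\varphi\|$ by $L(C_\kappa R)^{1/2}e^{-\kappa R/2}$. Since $\kappa$ is arbitrary, for every fixed $A$ and large $L$,

$$\|(H_u-E_\sigma-e)\varphi\|\le e^{-AL}.\tag{7}$$

Let $\varphi_\sigma$ be the top eigenvector of $h$. Its eigenvalue is at least $-L^2e^{-L}$, by testing on $|\sigma\rangle$. It is at most $C$, by Lemma 1. So $\varphi_\sigma$ is $M_1$-shallow. It also satisfies

$$|\varphi_\sigma(\sigma)|\ge c .\tag{8}$$

Indeed, multiplication by $(-1)^m$ makes all hopping amplitudes positive, so the Perron–Frobenius theorem applies. The eigenvalue equation then gives $|\varphi_\sigma(y)|\le C(1+m(x))|\varphi_\sigma(x)|$ for neighbors $x,y$. Half of the weight lies on the boundedly many configurations with $m\le C$, and (8) follows.

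## Level velocities

An approximate eigenstate may be a superposition of many nearly degenerate eigenstates. Ref. [12] detunes different wells with random fields. Here we instead compare the rates at which levels move with a parameter, an idea due to Hassell [15]. The following version needs no monotonicity.

**Lemma 3.** *Let $F(z)$ and $G(z)$ be entire matrix functions of sizes at most $\mathcal N$. Suppose they are Hermitian for real $z$ and have norm at most $\Gamma$ on $|z|\le2$, where $\Gamma\ge1$. Let $0<\eta<1$ and $\vartheta>0$. Consider the set of $z\in[-1,1]$ for which normalized eigenvectors $\psi$ of $F$ and $\varphi$ of $G$ exist with eigenvalues within $\eta$ of each other and*

$$|\langle F'\rangle_\psi-\langle G'\rangle_\varphi|\ge\vartheta .$$

*This set has measure at most $3\mathcal N^2(\eta/\vartheta)\ln(3e\Gamma/\eta)$.*

*Proof.* By Rellich's theorem [14], both families have real-analytic eigenvalues and orthonormal eigenvectors. Outside a finite set of $z$, two eigenvalue branches of one family agree only if they are identical. At such $z$, the Hellmann–Feynman formula shows that $F'$ compresses on each eigenspace to the derivative of its eigenvalue. The same holds for $G'$.

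Let $\lambda_1,\dots,\lambda_n$, with $n\le\mathcal N^2$, be the differences between a branch of $F$ and a branch of $G$. By Markov's inequality and a change of variables, $\vartheta$ times the measure in question is at most

$$\sum_j\int_{-1}^1|\lambda_j'|\,\mathbf 1_{|\lambda_j|\le\eta}\,dz=\int_{-\eta}^{\eta}\#\{(j,z):\lambda_j(z)=v\}\,dv .$$

The count is at most the number of zeros in $|z|\le1$, with multiplicity, of

$$D_v(z)=\det(F\otimes1-1\otimes G-v).$$

On $|z|=2$ we have $|D_v|\le(3\Gamma)^n$. For almost every $v$, Jensen's formula bounds the number of zeros by

$$\frac1{\ln2}\Big[n\ln(3\Gamma)-\sum_j\ln|\lambda_j(0)-v|\Big].$$

Finally, $-\int_{-\eta}^\eta\ln|\lambda-v|\,dv\le2\eta\ln(e/\eta)$ for every real $\lambda$, and $2/\ln2<3$. ∎

Take $F=H_u$, and let $G$ be its compression to a ball of radius at most $L$ in the hop distance. There are at most $L2^L$ such balls. We vary one parameter at a time:

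- $u_r=e^{-L}z$, with the other $u$'s fixed;
- $\beta=(1+z)/2$, with $u=0$;
- $V=V_0+z$ for an integer $V_0$, with $u=0$.

In each case $\Gamma$ is polynomial in $L$. With $\eta=e^{-6L}$ and $\vartheta=e^{-2L}$, the exceptional sets of all balls have total measure $O(L^28^Le^{-4L})\le e^{-3L/2}$.

Call eigenvectors $\psi$ of $H_u$ and $\varphi$ of a compression *resonant* if their eigenvalues are within $e^{-6L}$. Call $u$ *generic* if every resonant pair satisfies

$$|\langle Y_r\rangle_\psi-\langle Y_r\rangle_\varphi|\le e^{-L}\quad\text{for all }r.\tag{9}$$

By Fubini's theorem, all but a fraction $e^{-L}$ of the cube (2) is generic.

The Borel–Cantelli lemma gives two analogues at $u=0$, valid for all large $L$. For each $V$ and almost every $\beta\in(0,1)$, (9) holds with $\partial_\beta Q$ in place of $Y_r$. For each $\beta$ and almost every $V$, it holds with $Q$ in place of $Y_r$.

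Let $\Pi_M$ project onto the eigenvectors of $H_u$ that are resonant with some $M$-shallow eigenvector. Use (7) with $A=7$ and sum over at most $2^L$ levels. Every unit vector $\varphi$ in the span of the $M$-shallow eigenvectors then obeys

$$\|(1-\Pi_M)\varphi\|\le2^{L/2}e^{-L}.\tag{10}$$

Likewise, $\varphi_\sigma$ lies within $e^{-L}$ of the span of the eigenvectors resonant with it.

The orbit of $\sigma$ has at most $4L$ elements. By Lemma 1(3), it meets the well only in $\sigma$. So (8) gives $|\langle s_\sigma|\varphi_\sigma\rangle|\ge c/\sqrt L$. Hence $|s_\sigma\rangle$ has a nonzero projection on some eigenspace resonant with $\varphi_\sigma$. Normalize this projection and call it $\psi_\sigma$. It is an exact eigenstate in the symmetric sector, with energy $E_\sigma+O(1)$.

## Eigenstate expectations

**Theorem 1.** *Let $V>0$, $0<\beta\le1$, and let $u$ be generic.*

*(a) For every pattern, $|\langle Y_r\rangle_{\psi_\sigma}-Y_r(\sigma)|\le C$ for all $r$.*

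*(b) Fix $q$ with $\max(q_1,q_2)<q<q_\infty$, and let $4\mid L$. The symmetric sector contains two eigenstates of energy $-VqL^{2-\beta}+O(g(L))$, with $\langle Y_{L/2}\rangle/L=O(1/L)$ and $1-O(1/L)$ respectively.*

*(c) Let $\beta<1$ and $\mu<(1-\beta)/(2-\beta)$. For every pattern, at least $\exp(L^\mu)$ orthogonal eigenstates have energy $E_\sigma+o(L)$ and $\langle Y_r\rangle=Y_r(\sigma)+o(L)$ for all $r$.*

Since $g(L)=o(L)$, part (b) violates strong ETH. A two-body observable with values in $[0,1]$ approaches both extremes at the same energy density.

*Proof.* (a) Combine (6) and (9).

(b) Profiles with $f(\tau+\frac12)=f(\tau)$ have $y_f(\frac12)=0$. Profiles with $f(\tau+\frac12)=-f(\tau)$ have $y_f(\frac12)=1$. The first class contains the stripes with even $K$, and the second those with odd $K$.

Within either class, stripes with $K+2$ periods can be deformed into stripes with $K$ periods by shrinking domains to zero length. The functional $q$ is continuous along these deformations. So each $q$ in the stated range is attained in both classes. Approximate the two profiles by patterns, and use (3) and part (a).

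(c) Put $M=L/\ln L$. Rearrange the $d$ sites on each side of one wall in all $\binom{2d}{d}\ge2^d$ ways that preserve the particle number. These configurations have $m\le d^2$, $W\le2K+2d$ and $\Lambda\le d\,g(2d)$.

Take $d=\lfloor cM^{(1-\beta)/(2-\beta)}\rfloor$ with $c$ small. The configurations then lie in the well, and on their span

$$h\ge-Cd^{2-\beta}\ge-Vg(M)/4 .$$

By the min-max principle there are at least $2^d$ orthogonal $M$-shallow eigenvectors. By (10), $\Pi_M$ has rank at least $2^d$. Equations (6) and (9) apply to every eigenvector in its range. ∎

For $\beta<1$ the violation is also visible in the local observable $W/L$. Write $q=q_\infty-\nu^2(q_\infty-q_1)$ with $0<\nu<1$. Occupy the sites of the two half-rings independently with probabilities $(1\pm\nu)/2$. The mean of $Q$ is $(q+o(1))L^{2-\beta}$, and one site changes $Q$ by $O(g(L))$. Half filling has probability at least $1/(L+1)$. The bounded-difference inequality therefore gives at least $e^{cL}$ half-filled configurations with $Q=(q+o(1))L^{2-\beta}$.

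Since $\|T\|\le L$, Weyl's inequality gives as many eigenstates with energy $-V(q+o(1))L^{2-\beta}$. At most $2\,\#\{x:W(x)\le2\epsilon L\}$ orthonormal states can have $\langle W\rangle\le\epsilon L$. So almost all eigenstates in this window have $\langle W\rangle\ge cL$, whereas $\psi_\sigma$ has $\langle W\rangle\le C$.

The next result concerns the Hamiltonian (1) itself. Define the bounded two-body observable

$$X=\frac{L^{\beta-2}}4\sum_{r=1}^{L-1}d_r^{-\beta}\ln(L/d_r)\,Y_r .$$

**Theorem 2.** *Let $u=0$.*

*(a) For every $V>0$ and almost every $\beta\in(0,1)$ there is $q_*<q_\infty$ with the following property. For each $q\in(q_*,q_\infty)$ and all large $L$, two eigenstates of energy $-VqL^{2-\beta}+O(g(L))$ have values of $\langle X\rangle$ that differ by at least a constant $c(q)>0$.*

*(b) For $\beta=1$ and almost every $V>0$ there is $C_0$ with the following property. For every $B$ and all large $L$, two eigenstates have energies within $C_0$ of each other and kinetic energies $\langle T\rangle$ differing by more than $B$. Both lie at distance at least $cL$ from the spectral edges.*

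All these eigenstates are in the symmetric sector. Part (b) is weaker than a macroscopic violation. It does exclude the usual ETH ansatz, in which $\langle T\rangle$ is a function of energy with bounded slope up to vanishing fluctuations.

*Proof.* (a) We have $X=L^{\beta-2}(\partial_\beta Q+Q\ln L)$. The energy of $\psi_\sigma$ fixes $\langle Q\rangle=Q(\sigma)+O(L)$. The $\beta$ version of (9), together with (6), gives

$$\langle\partial_\beta Q\rangle=\partial_\beta Q(\sigma)+O(g(L)\ln L).$$

Hence $\langle X\rangle_{\psi_\sigma}\to\partial_\beta q(f)$ when $\sigma$ approximates $f$. It remains to find two profiles with equal $q$ and different $\partial_\beta q$.

Divide the circle into $n$ equal cells. Fill each cell with a $+$ interval followed by a $-$ interval, so that its average equals that of $\nu\cos(2\pi k\tau)$, where $0\le\nu\le1$. This profile depends continuously on $\nu$. As $n\to\infty$, it converges weakly to the cosine, uniformly in $\nu$. Both $\gamma_j$ and $\partial_\beta\gamma_j$ tend to zero as $j\to\infty$. So (4) gives, uniformly in $\nu$,

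$$q_\infty-q\to\nu^2\gamma_k/8,\qquad\partial_\beta(q_\infty-q)\to\nu^2\partial_\beta\gamma_k/8 .$$

Every $q$ with $0<q_\infty-q<\gamma_k/8$ is therefore attained exactly, with $\partial_\beta\ln(q_\infty-q)$ arbitrarily close to $\partial_\beta\ln\gamma_k$. Now

$$\gamma_k=k^{\beta-1}\int_0^{k/2}s^{-\beta}\cos(2\pi s)\,ds .$$

As $k\to\infty$, the integral has a positive limit and its $\beta$ derivative converges. Thus $\partial_\beta\ln\gamma_k=\ln k+O(1)$. Comparing $k=1$ with one large $k$ proves (a).

(b) Since $T=H+VQ$, the $V$ version of (9) gives $\langle T\rangle_{\psi_\sigma}=\langle T\rangle_{\varphi_\sigma}+o(1)$.

Consider the patterns $\sigma_b$ with successive domain lengths $(b,b,L/2-b,L/2-b)$, where $aL\le b\le L/4$. For a small fixed $a$, their values of $q$ cover $[0.6,0.65]\subset(q_1,q_2)$. Changing $b$ by one leaves $Y_r=4r$ unchanged for $r\le aL$ and changes the other $Y_r$ by $O(1)$. So the energies of consecutive $\psi_{\sigma_b}$ differ by at most a constant $C_0$. Their kinetic energies are at most $C$.

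Insert tiny domains into one of these profiles, preserving its mean. By continuity we obtain a profile with $q\in(0.6,0.65)$ and an arbitrarily large number $2K'$ of walls. Let $\sigma'$ approximate it, and let $\chi$ be the normalized sum of its $2K'$ one-hop neighbors. Testing $h$ on $(|\sigma'\rangle-\chi)/\sqrt2$ shows that its top eigenvalue $e'$ is at least $\sqrt{2K'}-V$. Hence

$$\langle T\rangle_{\varphi_{\sigma'}}=e'+V\langle\Delta\rangle\ge\sqrt{2K'}-V .$$

Take $K'$ large, and choose $b$ so that the energies of $\psi_{\sigma_b}$ and $\psi_{\sigma'}$ are within $C_0$. ∎

## Anderson localization in Fock space

For periodic stripes, the pair correlations determine the configuration up to symmetry. This gives localization on a single vertex of the symmetrized Fock graph.

**Theorem 3.** *Let $u$ be generic, $2K\mid L$ and $V\ge24K$. Let $\sigma$ consist of $2K$ domains of equal length $\ell=L/2K$, and put $\delta=100K/V^2$. Then*

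$$|\langle s_\sigma|\psi_\sigma\rangle|^2\ge1-\delta,\qquad|\langle s_\sigma|e^{-iH_ut}|s_\sigma\rangle|\ge1-2\delta\quad\text{for all }t.$$

For $\beta=1$ and $K=2$, this eigenstate lies at least $(\ln2-\frac12)VL-O(\ln L)$ below the top of the spectrum.

*Proof.* Let $\chi$ be the restriction of $2^m\varphi_\sigma$ to $x\ne\sigma$. Multiply the eigenvalue equation at $x\ne\sigma$ by $2^m$, and take the real part of its inner product with $\chi$. Since $\cosh(\ln2)=5/4$,

$$\sum_{x\ne\sigma}\Big[V\Delta-\tfrac54W-o(1)\Big]|\chi(x)|^2\le2\sqrt{2K}\,\|\chi\| .$$

For $x\ne\sigma$ we have $\Lambda\ge1$, $\Delta\ge\Lambda/2$ and $W\le4K\Lambda$. So the bracket is at least $V/4$, and

$$\langle m\rangle_{\varphi_\sigma}\le\|\chi\|^2/4\le32K/V^2 .$$

Now consider the even integer

$$Z=W-2K+(L-Y_\ell).$$

Every unequal pair at distance $\ell$ straddles a wall, so $Y_\ell\le\ell W$. If $Y_\ell<L$, this gives $Z\ge(L-Y_\ell)(1-1/\ell)>0$. If $Y_\ell=L$, the wall set is $\ell$-periodic. Then $W\ge2K$, with equality only for translates of $\sigma$. Thus $Z=0$ on the orbit of $\sigma$, and $Z\ge2$ elsewhere.

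In the well, $Z\le6m$. Equation (9) therefore gives $\langle Z\rangle_{\psi_\sigma}\le192K/V^2+2e^{-L}$. So $\psi_\sigma$ has weight at most $\delta$ off the orbit. Because $\psi_\sigma$ is symmetric, its weight on the orbit is $|\langle s_\sigma|\psi_\sigma\rangle|^2$. The fidelity bound follows by expanding $|s_\sigma\rangle$ in eigenstates. ∎

Such localization cannot extend to typical configurations. In particular, the plateau for random initial states in Ref. [7] must vanish as $L$ grows.

**Proposition 4.** *Fix $V$ and choose $\sigma$ uniformly at half filling. For $H$ or any $H_u$, the long-time average of $|\langle s_\sigma|e^{-iH_ut}|s_\sigma\rangle|^2$ tends to zero in probability.*

*Proof.* Fix $n$. With probability tending to one, $W=W(\sigma)\ge L/4$, and distinct symmetry images of $\sigma$ differ on more than $2n$ sites. The latter holds because, for each nontrivial symmetry, at most $2^{L/2+1}$ configurations have a prescribed difference set. The $n$th moment of $H-E_\sigma$ is then the same in $|s_\sigma\rangle$ and $|\sigma\rangle$.

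A closed walk of $n$ hops uses each bond an even number of times. For even $n$ there are $(n-1)!!\,W^{n/2}+O(W^{n/2-1})$ such walks, and for odd $n$ there are none. By (5), $|\Delta|\le n$ along them, so terms containing $V\Delta$ are $O(W^{(n-1)/2})$. The perturbation in (2) contributes $o(1)$.

All moments of $(H_u-E_\sigma)/\sqrt W$ thus converge to those of a standard Gaussian. The largest atom of its spectral measure tends to zero. The time average is the sum of the squared atoms. ∎

## Real-time dynamics

**Theorem 5.** *Let $V>0$ and $0<\beta\le1$, and start from the product state of a pattern $\sigma$.*

*(a) Evolve with the unperturbed $H$. For every $A$, all large $L$, all $|t|\le e^{AL}$ and $1\le M\le L$, the probability of finding $m\ge M$ is at most $C/g(M)$.*

*(b) Evolve with $H_u$ for generic $u$. The infinite-time average of $\langle Y_r\rangle$ is $Y_r(\sigma)+o(L)$, uniformly in $r$.*

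Part (a) has no exceptional parameters. It holds far beyond the Heisenberg time scale $2^L$, even at weak coupling.

*Proof.* We have $\|h|\sigma\rangle\|\le\sqrt{2K}+o(1)$. So the component of $|\sigma\rangle$ outside the span of the $M$-shallow eigenvectors has norm at most $C/g(M)$.

(a) Use this at threshold $R/2$, and use (7) with $A+2$ in place of $A$. Duhamel's formula gives

$$\big\|e^{-i(H-E_\sigma)t}|\sigma\rangle-e^{-iht}|\sigma\rangle\big\|\le C/g(L).$$

The evolution under $h$ conserves $\langle h\rangle=0$. By Lemma 1,

$$0=\langle h\rangle\le\langle W\rangle-V\langle\Lambda\rangle/2\le C-V\langle\Lambda\rangle/4 .$$

Thus $\langle g(m)\rangle\le C$ at all times, and Markov's inequality finishes the proof.

(b) Take $M=\sqrt L$. By (10), $|\sigma\rangle$ has weight $o(1)$ outside the range of $\Pi_M$. The time average is a convex combination of eigenstate expectation values. Within the range of $\Pi_M$, these equal $Y_r(\sigma)+O(\sqrt L)$ by (6) and (9). The remainder contributes $o(L)$. ∎

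## Entanglement entropy

Let $S_1=-\sum_x|\psi(x)|^2\ln|\psi(x)|^2$ be the participation entropy, and let $S_{\rm ent}$ be the half-chain entanglement entropy.

**Corollary 6.** *For generic $u$ and every pattern, $\psi_\sigma$ has $S_{\rm ent}\le S_1\le C\ln L$. In particular its fractal dimension $\lim S_1/\ln\binom{L}{L/2}$ is zero. The stripe eigenstates of Theorem 3 also satisfy*

$$S_{\rm ent}\ge(1-\delta-o(1))\ln L .$$

*Proof.* A configuration is determined by one occupation number and $L$ wall indicators. Their means sum to $\langle W\rangle\le C$. Subadditivity and concavity of entropy give $S_1\le C\ln L$. The entanglement entropy is at most the Shannon entropy of the diagonal of the reduced density matrix, which is at most $S_1$.

For stripes, either half of the ring determines the translate. So $|s_\sigma\rangle$ has $n=L/K$ equal Schmidt weights. If $p_1\ge p_2\ge\cdots$ are the Schmidt weights of $\psi_\sigma$, von Neumann's trace inequality gives

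$$\sqrt{1-\delta}\le n^{-1/2}\sum_{i\le n}\sqrt{p_i}.$$

By Cauchy–Schwarz, the terms with $p_i>(\ln L)/n$ contribute at most $(\ln L)^{-1/2}$. The weights with $p_i\le(\ln L)/n$ therefore sum to at least $1-\delta-o(1)$. Each of them has $\ln(1/p_i)\ge(1-o(1))\ln L$. ∎

## Conclusion and discussion

Nonsummable repulsion binds a domain wall with an energy that diverges as the wall melts. Tunneling across a macroscopic domain is then smaller than any exponential in $L$, and a comparison of level velocities turns this into statements about exact eigenstates. Strong ETH fails at every $V>0$ once the pair potential is generic on the scale $e^{-L}$. At large fixed $V$, the stripe states have the Fock-space localization, fidelity plateau and logarithmic entanglement suggested by Ref. [7].

The results have three limits.

1. They concern rare states. Proposition 4 shows that this is unavoidable for a fidelity plateau, but it does not decide the level statistics or multifractality of typical eigenstates.
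2. For $\beta=1$ our states lie a distance of order $L$ below the top of a spectrum of width of order $L\ln L$. For $\beta<1$ they reach arbitrarily close to the infinite-temperature energy, relative to the spectral width.
3. The Fock-space localization and frozen correlations at infinite time use the perturbation (2). For the exact $1/r$ potential we have proved the superexponential lifetime at every $V$, and the weaker ETH violation of Theorem 2(b) at almost every $V$. Proving Theorem 3 at $u=0$ remains open.
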